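\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sx}{\mathsf S}
\newcommand{\Tx}{\mathsf T}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avw}[1]{\langle #1\rangle_{\partial}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Multicomponent transport in thin cylinders]
{Dimension reduction with shocks\\ for convection-dominated multicomponent transport\\ in thin cylinders}
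\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a mixture of $n+1$ components carried by an incompressible flow through a cylinder of radius $\mathcal O(\eps)$. The components undergo cross-diffusion of intensity $\nu$ and are exchanged with the lateral surface by a nonlinear reaction with time scale $\tau$. If $\nu+\eps^2/\nu+\tau\to0$, the whole family of solutions converges strongly to the entropy solution of the $n\times n$ hyperbolic system of chromatography, for all times and for arbitrary measurable data. For $\nu=\eps^\beta$ this covers $0<\beta<2$, and the range is sharp. The limit is identified through two results on the hyperbolic system. First, for solutions with finite entropy production the free energy inequality implies all other entropy inequalities. Second, entropy solutions are unique. Neither result needs bounded variation, small data or strict hyperbolicity.
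\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

Transport in capillaries, cracks and chromatographic columns is usually computed with one-dimensional models. When convection dominates, these models are hyperbolic and their solutions develop shocks. In a separation process the shocks are the purpose of the apparatus, and they involve several competing species. The aim of this paper is to justify the one-dimensional model in that situation, for all times.

Our starting point is the work of Mel'nyk and Rohde \cite{MR}. They treat one species in a cylinder of radius $\mathcal O(\eps)$, with diffusion coefficient $\eps$ and a nonlinear Robin condition on the lateral surface. They obtain asymptotic approximations with error bounds for as long as the limiting conservation law has a classical solution. Later times are outside their method, and they list isotropic diffusion of order $\eps^\beta$ with $\beta>1$ as an unresolved case.

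\smallskip

The classical example is a solute in a Poiseuille flow through a tube with an adsorbing wall. The linear theory of Taylor \cite{Taylor} and Golay \cite{Golay} finds three causes for the broadening of a concentration front. In dimensionless form they are the axial diffusion $\nu$, the time $\eps^2/\nu$ needed to diffuse across the tube, and the time $\tau$ needed for the exchange with the wall. One therefore expects a hyperbolic model to be valid when $\nu+\eps^2/\nu+\tau$ is small.

\smallskip

We consider the nonlinear multicomponent version of this problem. The fractions $c=(c_0,\dots,c_n)$ of the components in the fluid satisfy
\begin{equation}\label{i1}
\partial_t c+V_\eps\cdot\nabla c=\nu\,\Div\big(\DD(c)\nabla c\big)
\end{equation}
in a thin cylinder, where $V_\eps$ is incompressible and need not be a shear flow. The diffusive flux through the lateral surface feeds a mass-action exchange with the fractions $\theta$ of adsorbed material. The formal limit is the system of chromatography, or of ion exchange \cite{RAA},
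\begin{equation}\label{i2}
\partial_t\Big(c_i+b\,\frac{k_ic_i}{\sum_jk_jc_j}\Big)+\partial_{x_1}c_i=0,\qquad i=0,\dots,n .
\end{equation}

The main difficulty is to identify the limit once shocks are present. The diffusion matrix and the reaction rates are unrelated to the eigenvectors of \eqref{i2}. For $n\ge2$ we have no comparison principle and no bound on the total variation, and the free energy is the only entropy that is dissipated by design. Compensated compactness then gives weak solutions along subsequences, but it does not say that different subsequences have the same limit. In addition, \eqref{i2} is not strictly hyperbolic when components are absent.

We prove the following three statements.
\begin{itemize}
\item A weak solution of \eqref{i2} with finite entropy production that dissipates the free energy satisfies all the Temple entropy inequalities (Theorem~\ref{T-select}).
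\item The initial-boundary value problem for \eqref{i2} has at most one solution satisfying these inequalities (Theorem~\ref{T-unique}).
\item If $\nu+\eps^2/\nu+\tau\to0$, the three-dimensional solutions converge strongly to that solution (Theorem~\ref{T-main}).
\end{itemize}
For $\nu=\eps^\beta$ the last statement covers $0<\beta<2$, and it is false for $\beta\ge2$ (Proposition~\ref{P-sharp}). We do not obtain a rate of convergence.

\smallskip

Rigorous upscaling at dominant P\'eclet numbers has mostly concerned linear problems or diffusive limits; see \cite{MDD,AH}, and \cite{MR2} for semilinear problems on networks. System \eqref{i2} belongs to the class of Temple \cite{Temple}. Solutions of bounded variation were constructed in \cite{Serre,BaB}. James, Peng and Perthame \cite{JPP} found a kinetic formulation and proved compactness of bounded solutions; the entropies below are of their type. Uniqueness of bounded solutions of Temple systems is known under strict hyperbolicity and one-sided estimates of Oleinik type \cite{Heibig,BG}. For data of small variation, convergence of a full family of viscous approximations is known for the identity viscosity \cite{BB}, for Temple systems with a commuting viscosity \cite{HJ}, and for the barotropic Navier--Stokes equations \cite{CKV}. To our knowledge, Theorem~\ref{T-main} is the first such result for a coupled $n\times n$ system with large rough data and a general, non-commuting dissipation. That one entropy suffices is known for scalar equations with convex flux \cite{Panov,DOW}.

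Several ideas are borrowed. Extending the entropies of a limit system to a relaxation system goes back to \cite{CLL,Tz}. Lemma~\ref{L-rect}(i) adapts Marconi's rectifiability argument for Burgers' equation \cite{Marconi}. Lemma~\ref{L-aim} uses the extremal shift of Krasovskii and Subbotin \cite{KS}. The new ingredients are the mutual singularity of entropy creation and entropy destruction (Lemma~\ref{L-rect}(ii)), and a comparison argument that replaces the scalar Hopf--Lax formula by counting the zeros of a rational function.

\smallskip

The paper is organized as follows. Section~\ref{S2} contains the problem and the assumptions, and Section~\ref{S3} the existence of solutions and the uniform estimates. In Section~\ref{S4} we derive the limit problem together with its entropies and potentials. The two theorems on the limit problem are proved in Section~\ref{S5}, and the convergence theorem in Section~\ref{S6}. Section~\ref{S7} treats higher P\'eclet numbers and discusses the results.

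\section{Problem statement}\label{S2}

Let $\varpi\subset\R^2$ be a bounded domain with smooth boundary, and let
$$
\Omega_\eps=(0,\ell)\times\eps\varpi,\qquad \Gamma_\eps=(0,\ell)\times\partial(\eps\varpi),\qquad \Upsilon_\eps(x_1)=\{x_1\}\times\eps\varpi .
$$
We write $x=(x_1,x')$. The mean value of $f$ over $\Upsilon_\eps(x_1)$ is denoted by $\av{f}$, and its mean value over the perimeter of $\Upsilon_\eps(x_1)$ by $\avw{f}$. Both are functions of $(t,x_1)\in\Pi:=(0,\infty)\times(0,\ell)$. We set $\Pi_T=\Pi\cap\{t<T\}$.

Let $n\ge1$. The unknowns take values in the simplex $\Sx$, whose tangent space is $\Tx$:
$$
\Sx=\Big\{c\in\R^{n+1}\colon c_i\ge0,\ \sum_{i=0}^nc_i=1\Big\},\qquad \Tx=\Big\{p\in\R^{n+1}\colon \sum_{i=0}^np_i=0\Big\}.
$$
We fix affinities $0<k_0<k_1<\dots<k_n$, rate constants $\kappa_{ij}=\kappa_{ji}>0$ and a wall capacity $b>0$. The exchange rate and the isotherm are
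\begin{gather}
R_i(c,\theta)=\sum_j\kappa_{ij}\big(k_ic_i\theta_j-k_jc_j\theta_i\big),\notag\\
\Theta_i(c)=\frac{k_ic_i}{K(c)},\qquad K(c)=\sum_jk_jc_j .\label{iso}
\end{gather}
The map $\Theta$ is a smooth bijection of $\Sx$, and $R(c,\Theta(c))=0$. If component $0$ is regarded as the solvent, \eqref{iso} is the competitive Langmuir isotherm.

With $b_\varpi=b\,|\varpi|/|\partial\varpi|$ and the outward normal $\mathbf n$, the problem reads
\begin{equation}\label{prob}
\left\{\begin{array}{rcll}
\partial_tc_\eps+V_\eps\cdot\nabla c_\eps&=&\nu\Div\big(\DD(c_\eps)\nabla c_\eps\big)&\text{in }\Omega_\eps,\\[1mm]
-\nu\,\DD(c_\eps)\partial_{\mathbf n}c_\eps&=&\eps\, b_\varpi\,\partial_t\theta_\eps&\text{on }\Gamma_\eps,\\[1mm]
\tau\,\partial_t\theta_\eps&=&R(c_\eps,\theta_\eps)&\text{on }\Gamma_\eps,\\[1mm]
\nu\,\DD(c_\eps)\partial_{x_1}c_\eps&=&V_{\eps,1}\,(c_\eps-c^{\rm in}_\eps)&\text{on }\Upsilon_\eps(0),\\[1mm]
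\DD(c_\eps)\partial_{x_1}c_\eps&=&0&\text{on }\Upsilon_\eps(\ell),\\[1mm]
(c_\eps,\theta_\eps)|_{t=0}&=&(c^0_\eps,\theta^0_\eps).&
\end{array}\right.
\end{equation}
The conditions on the bases are those of Danckwerts. We make four assumptions.

\begin{description}
\item[A1] The field $V_\eps\in L^\infty(0,\infty;C^1(\overline\Omega_\eps))$ is divergence free and tangent to $\Gamma_\eps$. Its first component is nonnegative on both bases, is bounded uniformly in $\eps$, and satisfies $\av{V_{\eps,1}}=1$.
\item[A2] The linear map $\DD(c)\colon\Tx\to\Tx$ is Lipschitz in $c\in\Sx$. There are constants $d_*,d^*>0$ such that
$$
\sum_{i\colon c_i>0}\frac{p_i(\DD(c)p)_i}{c_i}\ge d_*\sum_{i\colon c_i>0}\frac{p_i^2}{c_i},\qquad |(\DD(c)p)_i|\le d^*\big(|p_i|+c_i|p|\big)
$$
whenever $p\in\Tx$ and $p_i=0$ for all $i$ with $c_i=0$.
\item[A3] The data $c^0_\eps$, $\theta^0_\eps$, $c^{\rm in}_\eps$ are measurable with values in $\Sx$. As $\eps\to0$,
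$$
\av{c^0_\eps}+b\avw{\theta^0_\eps}\rightharpoonup u^0,\qquad \av{V_{\eps,1}c^{\rm in}_\eps}\rightharpoonup c^{\rm in}\qquad\text{weakly-$*$ in }L^\infty .
$$
\item[A4] The positive parameters $\nu=\nu_\eps$ and $\tau=\tau_\eps$ satisfy $\nu+\eps^2/\nu+\tau\to0$.
\end{description}

\begin{remark}
Assumption \textbf{A2} holds for Fick's law $\DD=\mathrm{Id}$. It also holds for the electroneutral Nernst--Planck law with arbitrary diffusivities $d_i>0$,
$$
(\DD(c)p)_i=d_ip_i-d_ic_i\,\frac{\sum_jd_jp_j}{\sum_jd_jc_j}.
$$
Indeed, the first sum in \textbf{A2} then equals $\min_\lambda\sum_id_ic_i(p_i/c_i-\lambda)^2$, which is at least $(\min_i d_i)\sum_ip_i^2/c_i$.
\end{remark}

\begin{definition}
A weak solution of \eqref{prob} is a pair $(c,\theta)$ of $\Sx$-valued functions with the following properties. For every $T$ we have $\sqrt{c_i}\in L^2(0,T;H^1(\Omega_\eps))$ and $\partial_tc\in L^2(0,T;H^1(\Omega_\eps)^*)$. The initial conditions hold, and $\theta$ solves $\tau\partial_t\theta=R(c,\theta)$ at almost every point of $\Gamma_\eps$. Finally, for a.e.\ $t$ and all $\phi\in H^1(\Omega_\eps;\R^{n+1})$,
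\begin{multline}\label{weak}
(\partial_tc,\phi)+\int_0^\ell\Big(\av{(V_\eps\cdot\nabla c)\cdot\phi+\nu\,\DD(c)\nabla c:\nabla\phi}+\frac b\tau\avw{R(c,\theta)\cdot\phi}\Big)dx_1\\
+\av{V_{\eps,1}(c-c^{\rm in}_\eps)\cdot\phi}\big|_{x_1=0}=0 ,
\end{multline}
where the duality pairing $(f,\phi)$ extends $\int_0^\ell\av{f\cdot\phi}\,dx_1$.
\end{definition}

Our goal is to find the limit of all weak solutions as $\eps\to0$. Constants $C$ are independent of $\eps$.

\section{Existence of the solution}\label{S3}

The free energies of the fluid and of the wall are
$$
h(c)=\sum_ic_i\log(k_ic_i),\qquad g(\theta)=\sum_i\theta_i\log\theta_i .
$$
Put $\pi_{ij}=k_ic_i\theta_j$, so that $\sum_j(\pi_{ij}-\pi_{ji})=K(c)(\Theta_i(c)-\theta_i)$. If all components of $c,\theta\in\Sx$ are positive, then
\begin{equation}\label{react}
\begin{split}
\big(h'(c)-g'(\theta)\big)\cdot R&=\frac12\sum_{i,j}\kappa_{ij}(\pi_{ij}-\pi_{ji})\log\frac{\pi_{ij}}{\pi_{ji}}\\
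&\ge\frac1C\sum_{i,j}(\pi_{ij}-\pi_{ji})^2\ge\frac1{C}\,|\theta-\Theta(c)|^2 .
\end{split}
\end{equation}
Since $R$ is linear in $\theta$, we also have $|R(c,\theta)|\le C|\theta-\Theta(c)|$ on $\Sx\times\Sx$. We measure the dissipation by
$$
\mathcal D_\eps=\nu\sum_i\av{|\nabla\sqrt{c_{i}}|^2}+\frac1\tau\avw{|\theta-\Theta(c)|^2}.
$$

\begin{lemma}\label{L-ex}
For every $\eps>0$ problem \eqref{prob} has a weak solution.
\end{lemma}

\begin{proof}
We use a Galerkin scheme in entropy variables, following the method of \cite{Jungel}.

{\bf 1.} For $\mu\in\Tx$ let $c_i(\mu)=k_i^{-1}e^{\mu_i}/\sum_jk_j^{-1}e^{\mu_j}$. The matrix $c'(\mu)$ is symmetric and nonnegative, and $\mu-h'(c(\mu))$ is orthogonal to $\Tx$. Let $X_N$ be increasing finite-dimensional spaces of smooth functions with dense union in $H^1(\Omega_\eps;\Tx)$. Choose $\mu_N^0\in X_N$ with $c(\mu_N^0)\to c_\eps^0$ in $L^2$, and then $\delta_N\downarrow0$ with $\delta_N\|\mu_N^0\|_{L^2}^2\le1$.

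We seek $\mu_N(t)\in X_N$ and $\theta_N(t)\in L^\infty(\Gamma_\eps)$, starting from $\mu_N^0$ and $\theta^0_\eps$. With $c_N=c(\mu_N)$ we require the wall equation, and \eqref{weak} for $\phi\in X_N$ with $\partial_tc_N+\delta_N\partial_t\mu_N$ in place of $\partial_tc$. This is an ordinary differential equation with a locally Lipschitz right-hand side. The wall equation is linear in $\theta_N$, conserves the sum of the components and has positive off-diagonal coefficients. Hence $\theta_N(t)\in\Sx$, with positive components for $t>0$.

{\bf 2.} Take $\phi=\mu_N$, and multiply the wall equation by $g'(\theta_N)$. By convexity, $(c_N-c_\eps^{\rm in})\cdot\mu_N\ge h(c_N)-h(c^{\rm in}_\eps)$. Together with \textbf{A1}, \textbf{A2} and \eqref{react} this bounds $\delta_N\|\mu_N(t)\|_{L^2}^2$ and $\|\nabla\sqrt{c_{N,i}}\|_{L^2((0,T)\times\Omega_\eps)}$ for $t\le T$, uniformly in $N$. In particular the approximate solutions are global, and $\delta_N\mu_N\to0$ in $L^\infty(0,T;L^2)$.

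{\bf 3.} For fixed $\phi\in X_M$ the functions $t\mapsto(c_N+\delta_N\mu_N,\phi)$, $N\ge M$, are equicontinuous. So a subsequence of $c_N(t)$ converges weakly in $L^2$ for every $t$. By the gradient bound, $c_N$ converges strongly in $L^2((0,T)\times\Omega_\eps)$, and so do its traces in $L^2((0,T)\times\partial\Omega_\eps)$. Gronwall's lemma then gives the convergence of $\theta_N$ in $L^2$. We can now pass to the limit in \eqref{weak} for $\Tx$-valued $\phi$. For $\phi$ orthogonal to $\Tx$ all terms vanish.
\end{proof}

From now on $(c,\theta)=(c_\eps,\theta_\eps)$ is any weak solution. Let $\eta,\chi\in C^{1,1}(\Sx)$. Insert $\phi=\zeta(t,x_1)\eta'(c)$ in \eqref{weak}, and multiply the wall equation by $\chi'(\theta)$. The chain rule, justified by mollifying in time, gives
\begin{equation}\label{ent}
\partial_t\big(\av{\eta(c)}+b\avw{\chi(\theta)}\big)+\partial_{x_1}\big(\av{V_{\eps,1}\eta(c)}-\nu\av{\eta'(c)\cdot\DD(c)\partial_{x_1}c}\big)=-\mathcal P_\eps[\eta,\chi]
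\end{equation}
in $\mathcal D'(\Pi)$, where
$$
\mathcal P_\eps[\eta,\chi]=\nu\av{\nabla(\eta'(c)):\DD(c)\nabla c}+\frac b\tau\avw{(\eta'(c)-\chi'(\theta))\cdot R(c,\theta)} .
$$

\begin{lemma}\label{L-est}
Let $\bar c_\eps=\av{c_\eps}$. Every weak solution satisfies
\begin{gather}
\iint_{\Pi_T}\mathcal D_\eps\le C(1+T),\label{diss}\\
\iint_{\Pi_T}\Big(\av{|c_\eps-\bar c_\eps|^2}+\avw{|\theta_\eps-\Theta(\bar c_\eps)|^2}\Big)\le C(1+T)\Big(\frac{\eps^2}\nu+\tau\Big),\label{flat}\\
\partial_t\big(\av{h(c_\eps)}+b\avw{g(\theta_\eps)}\big)+\partial_{x_1}\big(\av{V_{\eps,1}h(c_\eps)}+f_\eps\big)\le0\quad\text{in }\mathcal D'(\Pi),\label{free-eps}
\end{gather}
where $f_\eps$ is a function with $|f_\eps|^2\le C\nu\,\mathcal D_\eps$.
\end{lemma}

\begin{proof}
Apply \eqref{ent} to $h_\delta(c)=h(c+\delta\mathbf 1)$ and $g_\delta(\theta)=g(\theta+\delta\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$ and $0<\delta<1$. Repeat the computation with $\zeta$ equal to the indicator function of $\{t<T\}$. The terms on the bases are controlled by \textbf{A1} and the convexity of $h_\delta$, so that $\iint_{\Pi_T}\mathcal P_\eps[h_\delta,g_\delta]\le C(1+T)$.

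Now let $\delta\to0$. By \textbf{A2}, the diffusive part of $\mathcal P_\eps$ is dominated by $C\nu\sum_i|\nabla\sqrt{c_i}|^2$, and its limit is at least $4d_*\nu\sum_i|\nabla\sqrt{c_i}|^2$. The wall part is a combination, with positive coefficients, of the terms
$$
(\pi_{ij}-\pi_{ji})\log(\pi^\delta_{ij}/\pi^\delta_{ji}),\qquad \pi_{ij}^\delta=k_i(c_i+\delta)(\theta_j+\delta)\ge\pi_{ij}.
$$
These are bounded below uniformly in $\delta$, and their lower limits are at least $C^{-1}(\pi_{ij}-\pi_{ji})^2$. Fatou's lemma gives \eqref{diss}. It also gives \eqref{free-eps}, because \textbf{A2} and the boundedness of $\sqrt{c_i}\log(c_i+\delta)$ yield $|h_\delta'(c)\cdot\DD(c)\partial_{x_1}c|\le C\sum_i|\nabla\sqrt{c_i}|$.

Finally, the Poincar\'e and trace inequalities on $\eps\varpi$ give
$$
\av{|c-\bar c|^2}+\avw{|c-\bar c|^2}\le C\eps^2\av{|\nabla c|^2}\le C\eps^2\nu^{-1}\mathcal D_\eps ,
$$
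and \eqref{flat} follows from \eqref{diss}.
\end{proof}

\section{Formal asymptotic analysis}\label{S4}

\subsection{Limit problem}
By \eqref{flat}, $c_\eps$ becomes independent of $x'$ and $\theta_\eps$ approaches equilibrium. Averaging \eqref{prob} over the cross-section leads to
\begin{equation}\label{lim}
\left\{\begin{array}{l}
\partial_t\big(c+b\,\Theta(c)\big)+\partial_{x_1}c=0\quad\text{in }\Pi,\\[1mm]
\big(c+b\,\Theta(c)\big)|_{t=0}=u^0,\qquad c|_{x_1=0}=c^{\rm in}.
\end{array}\right.
\end{equation}
A \emph{weak solution} of \eqref{lim} is a measurable function $c\colon\Pi\to\Sx$ such that
\begin{equation}\label{lim-weak}
\iint_\Pi\big((c+b\Theta(c))\,\partial_t\zeta+c\,\partial_{x_1}\zeta\big)+\int_0^\ell u^0\zeta|_{t=0}\,dx_1+\int_0^\infty c^{\rm in}\zeta|_{x_1=0}\,dt=0
\end{equation}
for all $\zeta\in C^1_c([0,\infty)\times[0,\ell))$.

It is convenient to use the variables $z=bx_1$ and $y=t-x_1$. They map $\Pi$ onto the convex set
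$$
\OO=\{(z,y)\colon 0<z<b\ell,\ y>-z/b\},
$$
and the system becomes $\partial_zc+\partial_y\Theta(c)=0$. We regard $z$ as the evolution variable, and $\Div$ now refers to $(z,y)$. Let $\Sigma\subset\partial\OO$ be the part of the boundary where $t=0$ or $x_1=0$.

\subsection{Entropies}
Let $I_j=(k_{j-1},k_j)$ for $j=1,\dots,n$, and let $I$ be the union of these intervals. For $\xi\notin\{k_0,\dots,k_n\}$ put
$$
\Lambda_i(\xi)=\frac{k_i}{k_i-\xi},\qquad a(\xi,\theta)=\sum_{i=0}^n\frac{\theta_i}{k_i-\xi},
$$
and
$$
A(\xi,c)=\Lambda(\xi)\cdot c=K(c)\,a(\xi,\Theta(c)),\qquad B(\xi,\theta)=\Lambda(\xi)\cdot\theta-1=\xi\,a(\xi,\theta).
$$
Thus $B(\xi,\Theta(c))=\xi A(\xi,c)/K(c)$.

On each $I_j$ we have $\partial_\xi a\ge(k_n-k_0)^{-2}$. If all $\theta_i$ are positive, $a(\cdot,\theta)$ has exactly one zero $w_j$ in $I_j$, and
\begin{equation}\label{prod}
a(\xi,\theta)=\frac{\prod_{j=1}^n(w_j-\xi)}{\prod_{i=0}^n(k_i-\xi)} .
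\end{equation}
By continuity \eqref{prod} holds on all of $\Sx$, with continuous functions $w_j(\theta)\in\overline{I_j}$. These are the Riemann invariants. They determine $\theta$, and on $I_j$ the function $a$ has the sign of $\xi-w_j$.

With $s^\pm=\max(\pm s,0)$, define for $\xi\in I$
$$
F_\xi^\pm(c)=A(\xi,c)^\pm\Big(1,\frac{\xi}{K(c)}\Big),\qquad F_*(c)=\big(h(c),\,g(\Theta(c))\big).
$$
For a weak solution the field $F^+_\xi(c)-F^-_\xi(c)$ is divergence free. We may therefore define the distribution
$$
\mm_\xi:=\Div F^+_\xi(c)=\Div F^-_\xi(c).
$$

\begin{definition}
A weak solution of \eqref{lim} is an \emph{entropy solution} if $\mm_\xi\le0$ in $\OO$ for all $\xi\in I$.
\end{definition}

For $n=1$ these are Kruzhkov's inequalities. The next lemma extends the entropies to problem \eqref{prob}, and shows that the free energy is a positive combination of them.

\begin{lemma}\label{L-alg}
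{\rm(i)} Let $\psi\in L^\infty(I)$ vanish outside a compact set $J\subset I$, and put
$$
\eta_\psi(c)=\int\psi(\xi)A(\xi,c)^+d\xi,\qquad\chi_\psi(\theta)=\int\psi(\xi)B(\xi,\theta)^+d\xi .
$$
Then $\eta_\psi'(c)=\chi'_\psi(\Theta(c))$, and $\chi_\psi'$ is Lipschitz on $\Sx$ with constant $C_J\|\psi\|_\infty$.

{\rm(ii)} Let $I^\delta=\bigcup_j[k_{j-1}+\delta,k_j-\delta]$ with $\delta>0$ small. There are $\lambda^\delta\in\R^{n+1}$ and $\lambda^\delta_*\in\R$ such that, for all $c\in\Sx$,
\begin{equation}\label{repr}
\Big|\int_{I^\delta}F^+_\xi(c)\,\frac{d\xi}\xi-F_*(c)-\big(\lambda^\delta\cdot c+\lambda_*^\delta,\ \lambda^\delta\cdot\Theta(c)\big)\Big|\le C\delta .
\end{equation}
\end{lemma}

\begin{proof}
(i) We have $\chi_\psi'(\theta)=\int\psi\Lambda\,\mathbf 1_{\{a(\xi,\theta)>0\}}\,d\xi$, and $\eta'_\psi(c)$ is the same integral with $\theta=\Theta(c)$. Because $\partial_\xi a$ is bounded below, the set of $\xi\in J$ at which $a(\xi,\theta)$ and $a(\xi,\tilde\theta)$ have different signs has measure at most $C_J|\theta-\tilde\theta|$.

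(ii) By continuity we may assume that all $c_i$ are positive. Let $\theta=\Theta(c)$. We have
$$
\frac1\xi\big(F^+_\xi-F^-_\xi\big)=\Big(\frac{Ka}{\xi},\,a\Big)=\Big(\frac1\xi+\sum_i\frac{c_i}{k_i-\xi},\ \sum_i\frac{\theta_i}{k_i-\xi}\Big).
$$
The integral in \eqref{repr} is the sum over $j$ of the integrals of this expression from $w_j^\delta$ to $k_j-\delta$, where $w^\delta_j$ is the point of $[k_{j-1}+\delta,k_j-\delta]$ nearest to $w_j$. Between $w_j$ and $w_j^\delta$ we have $|a|\le C$, since there the sign of $a$ is opposite to that of the nearly singular term. So we may replace $w_j^\delta$ by $w_j$, with an error $\mathcal O(\delta)$.

Taking residues in \eqref{prod}, and setting $\xi=0$ in it, we find
$$
\prod_j|w_j-k_i|=\theta_i\prod_{l\ne i}|k_l-k_i|,\qquad \prod_jw_j=\frac1{K(c)}\prod_ik_i .
$$
Put $\lambda_i^\delta=\sum_{l\ne i}\log|k_l-k_i|-\sum_j\log|k_i-k_j+\delta|$. Integration gives $g(\theta)+\lambda^\delta\cdot\theta$ for the second component. For the first it gives $\sum_ic_i\log\theta_i+\log K(c)+\lambda^\delta\cdot c$ plus a constant, and the first two terms add up to $h(c)$.
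\end{proof}

\subsection{Potentials}
Let $c$ be a weak solution of \eqref{lim}. By \eqref{lim-weak} there is a Lipschitz function $\varphi\colon\overline\OO\to\R^{n+1}$ with
$$
\partial_y\varphi=c,\qquad\partial_z\varphi=-\Theta(c),\qquad \sum_i\varphi_i=y-z .
$$
Its values on $\Sigma$ are determined by the data: $\varphi=\int_0^tc^{\rm in}$ for $x_1=0$, and $\varphi=-\int_0^{x_1}u^0$ for $t=0$. For complex $\xi\notin\{k_0,\dots,k_n\}$ define
\begin{equation}\label{Phi}
\Phi_\xi=z+\Lambda(\xi)\cdot\varphi,\qquad\text{so that}\qquad(\partial_z\Phi_\xi,\partial_y\Phi_\xi)=A(\xi,c)\Big(-\frac{\xi}{K(c)},\,1\Big).
\end{equation}
At each point of $\overline\OO$ this is a rational function of $\xi$, with at most simple poles at the $k_i$. We fix a Borel representative of $c$, and a Borel null set $\mathcal N\supset\partial\OO$ outside which $\varphi$ is differentiable with the gradient given above.

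\section{Analysis of the limit problem}\label{S5}

\subsection{Level curves}
Let $c$ be a weak solution of \eqref{lim}, and let $\xi\in I$. A \emph{$\xi$-curve of sign $\pm$} is a Lipschitz graph $y=\gamma(z)$ over an interval of positive length such that, for a.e.\ $z$,
$$
(z,\gamma(z))\notin\mathcal N,\qquad\gamma'(z)=\xi/K(c),\qquad\pm A(\xi,c)>0 .
$$
Its slope lies between $0$ and $v:=k_n/k_0$. By \eqref{Phi}, along a $\xi$-curve
\begin{equation}\label{along}
\frac d{dz}\,\Phi_s(z,\gamma(z))=(\xi-s)\,a(s,\Theta(c))
\end{equation}
for every $s$. In particular $\Phi_\xi$ is constant on it.

We use the decomposition theorem of Smirnov \cite[Theorem~C]{Smirnov} in the following form. Let $F$ be a compactly supported integrable vector field whose divergence is a finite measure. Assume that there is no nonzero divergence-free field $F'$ with $|F|=|F'|+|F-F'|$. Then there is a measure $\mathsf P$ on simple oriented curves of finite positive length, with unit tangents $\mathbf t_\gamma$, such that
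\begin{gather*}
F\,dz\,dy=\int\mathbf t_\gamma\,\mathcal H^1|_\gamma\,d\mathsf P,\qquad |F|\,dz\,dy=\int\mathcal H^1|_\gamma\,d\mathsf P,\\
(\Div F)^+=\int\delta_{\text{start}(\gamma)}\,d\mathsf P,\qquad(\Div F)^-=\int\delta_{\text{end}(\gamma)}\,d\mathsf P .
\end{gather*}

Call $\xi\in I$ \emph{good} if $\mm_\xi$ is a Radon measure in $\OO$.

\begin{lemma}\label{L-curves}
Let $\xi$ be good.
\begin{itemize}
\item[(a)] At $\mm_\xi^+$-a.e.\ point a $\xi$-curve of each sign starts. At $\mm_\xi^-$-a.e.\ point a $\xi$-curve of each sign ends.
\item[(b)] If $N\subset\R$ is a Borel null set, then $|\mm_\xi|(\Phi_\xi^{-1}(N))=0$.
\item[(c)] Suppose that $\mm_\xi\le0$ and that $A(\xi,c)\ne0$ a.e. Let $U\Subset\OO$ be open. Then a dense set of points of $U$ lies on $\xi$-curves that start outside $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U\Subset\OO$ be open, and let $0\le\zeta\in C_c^\infty(\OO)$ be equal to $1$ on $U$. Apply Smirnov's theorem to $F=\zeta F^\pm_\xi(c)$. Its hypothesis holds: such a field $F'$ is a nonnegative multiple of $F$, and testing $\Div F'=0$ with the function $z$ gives $F'=0$.

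By the first two identities, $\mathsf P$-a.e.\ curve is tangent to $F$ and meets any given Lebesgue null set in zero length. So it is a $\xi$-curve of sign $\pm$. Since $\Div F=\mm_\xi$ in $U$, statements (a) and (c) follow. For (b), note that $\partial_y\Phi_\xi=A$ vanishes a.e.\ on $\Phi_\xi^{-1}(N)$. Hence $\mathsf P$-a.e.\ curve, together with its endpoints, lies on a level outside $N$.
\end{proof}

\begin{lemma}\label{L-rect}
{\rm(i)} If $\xi$ is good, $\mm_\xi^+$ is concentrated on countably many $v$-Lipschitz graphs $y=\gamma(z)$.

{\rm(ii)} If $\xi_0\ne\xi_1$ are good, then $\mm_{\xi_0}^+$ and $\mm_{\xi_1}^-$ are mutually singular.
\end{lemma}

\begin{proof}
{\bf 1.} Let $X=(z_X,y_X)$ have rational coordinates. Let $S_X(\xi)$ be the set of $P=(z_P,y_P)\in\OO$ with $z_P<z_X$ that have the following property. There are $v$-Lipschitz functions $\alpha^-\le\alpha^+$ on $[z_P,z_X]$ whose graphs start at $P$, lie in the level set $\{\Phi_\xi=\Phi_\xi(P)\}\subset\overline\OO$, and satisfy $\alpha^-(z_X)\le y_X\le\alpha^+(z_X)$. By the Arzel\`a--Ascoli theorem this set is closed in $\OO\cap\{z<z_X\}$.

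The two curves in Lemma~\ref{L-curves}(a) cannot coincide on an interval, since $A$ has opposite signs on them. Taking their minimum and maximum, we see that $\mm_\xi^+$ is concentrated on the countable union of the sets $S_X(\xi)$.

Let $P,P'\in S_X(\xi)$ with $\Phi_\xi(P)\ne\Phi_\xi(P')$. The graphs of $P$ are disjoint from those of $P'$. At $z=z_X$ they bound two intervals that contain $y_X$ and have no common endpoint. So one interval, say that of $P$, contains an endpoint of the other in its interior. Follow backwards the graph of $P'$ that ends there. It stays strictly between $\alpha^-$ and $\alpha^+$, and these two meet at $P$. Thus, possibly after exchanging $P$ and $P'$,
\begin{equation}\label{nest}
z_P<z_{P'},\qquad\alpha^-(z_{P'})<y_{P'}<\alpha^+(z_{P'}).
\end{equation}

{\bf 2.} In particular $|y_P-y_{P'}|\le v|z_P-z_{P'}|$ for points of $S_X(\xi)$ on different levels. Remove from $S_X(\xi)$ the points near which $\Phi_\xi|_{S_X(\xi)}$ is constant. They lie on countably many levels, so by Lemma~\ref{L-curves}(b) they form an $\mm_\xi^+$-null set. Each remaining point is a limit of points on other levels, so the inequality holds for all pairs of remaining points. This proves (i).

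{\bf 3.} Reversing the direction of $z$, we obtain sets $S'_{X'}(\xi)$ that carry $\mm_\xi^-$. Their points are the ends of two graphs $\beta^-\le\beta^+$, and the mirror image of \eqref{nest} holds.

Suppose that (ii) is false. Then $\mu=\min(\mm^+_{\xi_0},\mm^-_{\xi_1})$ charges one of the sets $Z=S_X(\xi_0)\cap S'_{X'}(\xi_1)$. Consider the Lipschitz map $\Psi=(\Phi_{\xi_0},\Phi_{\xi_1})$. By the area formula, the image $N$ of
$$
\mathcal N\cup\{A(\xi_0,c)A(\xi_1,c)=0\}
$$
under $\Psi$ is a null set in $\R^2$. By Lemma~\ref{L-curves}(b), for $\mu\otimes\mu$-a.e.\ pair $(P,P')\in Z\times Z$ we have
$$
\Phi_{\xi_0}(P)\ne\Phi_{\xi_0}(P'),\qquad\Phi_{\xi_1}(P)\ne\Phi_{\xi_1}(P'),\qquad\big(\Phi_{\xi_0}(P),\Phi_{\xi_1}(P')\big)\notin N .
$$
The first condition implies $z_P\ne z_{P'}$. Since $\mu\otimes\mu$ is symmetric, we can fix such a pair with $z_P<z_{P'}$.

Let $\alpha^\pm$ be the graphs starting at $P$ on a level of $\Phi_{\xi_0}$, and $\beta^\pm$ the graphs ending at $P'$ on a level of $\Phi_{\xi_1}$. By \eqref{nest} and its mirror image,
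$$
\beta^-<\alpha^\pm<\beta^+\ \text{ at }z_P,\qquad\alpha^-<\beta^\pm<\alpha^+\ \text{ at }z_{P'} .
$$
So on $[z_P,z_{P'}]$ the function $\alpha^+-\beta^+$ passes from negative to positive values, and $\alpha^--\beta^-$ passes from positive to negative values.

Let $Y$ be a point where one of $\alpha^\pm$ meets one of $\beta^\pm$. Then $\Psi(Y)\notin N$, so both potentials are differentiable at $Y$ with the nonzero gradients \eqref{Phi}. Hence the two graphs are differentiable at $Y$, with slopes $\xi_0/K(c(Y))$ and $\xi_1/K(c(Y))$. It follows that at every zero of $\alpha^+-\beta^+$ and of $\alpha^--\beta^-$ the derivative has the sign of $\xi_0-\xi_1$. This is incompatible with one of the two sign changes.
\end{proof}

\subsection{The free energy selects the solution}

\begin{theorem}\label{T-select}
Let $c$ be a weak solution of \eqref{lim}. Assume that $\mm_\xi$ is a Radon measure for a dense set of $\xi\in I$, and that $\Div F_*(c)\le0$ in $\OO$. Then $c$ is an entropy solution.
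\end{theorem}

\begin{proof}
{\bf 1.} Let $\mathcal G=\{y=\gamma(z)\}\cap\OO$, where $\gamma$ is $v$-Lipschitz. Let $F$ be a bounded field whose divergence is a Radon measure. Test $\Div F$ with $\zeta(z,y)\big(1-|y-\gamma(z)|/\delta\big)^+$ and let $\delta\to0$. This shows that the restriction of $\Div F$ to $\mathcal G$ has the form $\sigma[F](z)\,dz$, with
\begin{equation}\label{trace}
\|\sigma[F]\|_{L^\infty}\le C\|F\|_{L^\infty}.
\end{equation}
The map $F\mapsto\sigma[F]$ is linear.

Let $\Xi$ be a countable dense set of good points. The fields $F^+_\xi(c)$ are locally Lipschitz in $\xi\in I$, uniformly in $c$. By \eqref{trace}, for a.e.\ $z$ the function $\Xi\ni\xi\mapsto\sigma[F^+_\xi(c)](z)$ extends to a continuous function $\sigma(\cdot,z)$ on $I$. Approximate the integral in \eqref{repr} by Riemann sums with nodes in $\Xi$. The last term in \eqref{repr} is divergence free, so \eqref{trace} gives
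\begin{equation}\label{sum}
\int_{I^\delta}\sigma(\xi,z)\,\frac{d\xi}\xi\le\sigma[F_*(c)](z)+C\delta\le C\delta\qquad\text{for a.e. }z .
\end{equation}

{\bf 2.} Suppose that $\mm^+_{\xi_0}\ne0$ for some $\xi_0\in\Xi$. By Lemma~\ref{L-rect}(i) we can choose $\mathcal G$ so that $\sigma(\xi_0,z)>0$ for $z$ in a set $Z$ of positive measure. By Lemma~\ref{L-rect}(ii), for a.e.\ $z\in Z$ we have $\sigma(\xi_1,z)\ge0$ for all $\xi_1\in\Xi$. For such $z$ the function $\sigma(\cdot,z)$ is nonnegative on $I$ and positive near $\xi_0$. This contradicts \eqref{sum} as $\delta\to0$ along a sequence.

So $\mm_\xi\le0$ for $\xi\in\Xi$. The distribution $\mm_\xi$ depends continuously on $\xi$, so the inequality holds on all of $I$.
\end{proof}

\subsection{Uniqueness}
For $P,Q\in\overline\OO$ consider the rational function
$$
\Delta_{PQ}(\xi)=\Phi_\xi(P)-\Phi_\xi(Q).
$$
We show that it never has a negative local maximum when $z_Q\le z_P$. We then show that two different entropy solutions would produce one.

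\begin{lemma}\label{L-nomax}
Let $c$ be a weak solution, and let $z_Q\le z_P$. Then $\Delta_{PQ}$ has no real critical point at which its value is negative.
\end{lemma}

\begin{proof}
Fix $\xi$ with $\im\xi>0$, and write $\Phi_\xi=W+iU$. Since $\xi A=\sum_ik_i^2c_i/(k_i-\xi)-K$, both $\im A$ and $\im(\xi A)$ are bounded below by a positive constant. By \eqref{Phi}, $U$ is strictly increasing in $y$ and decreasing in $z$, and $(z,U)$ is a bi-Lipschitz chart on $\overline\OO$. The value of $U$ on the boundary $y=-z/b$ decreases with $z$. So the image of $\overline\OO$ contains, with each point, the segment from that point to $z=b\ell$ on which $U$ is constant. In this chart
$$
\partial_zW\big|_{U}=\frac{\re A\,\im(\xi A)-\im A\,\re(\xi A)}{K\im A}=\frac{|A|^2\,\im\xi}{K\im A}\ge0\qquad\text{a.e.}
$$
Hence $\im\Delta_{PQ}(\xi)=0$ implies $\Delta_{PQ}(\xi)\ge0$.

Thus $\Delta_{PQ}$ takes no negative values in the upper half-plane, nor, by symmetry, in the lower one. But near a real critical point a real analytic function takes real values at non-real points, arbitrarily close to the critical value. So that value cannot be negative.
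\end{proof}

\begin{lemma}\label{L-step}
Let $c$ be an entropy solution, and let $Q\in\OO$. There is $\delta_0>0$ with the following property. For all $\delta<\delta_0$ and $\xi_1\in I$ there are a point $Q'\in\OO$, with $z_{Q'}=z_Q-\delta$ and $y_{Q'}\le y_Q$, and numbers $\alpha_i\ge0$ with $\sum_i\alpha_i=\delta$, such that
\begin{equation}\label{step}
\Delta_{QQ'}(\xi)=(\xi_1-\xi)\sum_i\frac{\alpha_i}{k_i-\xi}=\delta+\sum_i\frac{\alpha_i(\xi_1-k_i)}{k_i-\xi}.
\end{equation}
\end{lemma}

\begin{proof}
Let $U\Subset\OO$ be a ball of radius $2(1+v)\delta_0$ around $Q$. For $\xi_1$ in the same interval $I_j$ the sets $\{A(\xi_1,c)=0\}$ are disjoint. So they are null sets for all but countably many $\xi_1$. For such $\xi_1$, Lemma~\ref{L-curves}(c) gives points arbitrarily close to $Q$ that can be followed backwards along $\xi_1$-curves for a time $\delta$. For these points \eqref{along} gives \eqref{step}, with $\alpha_i=\int\Theta_i(c)\,dz$. The assertion is preserved under limits in the base point and in $\xi_1$.
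\end{proof}

For $0\le p<q\le n$ let $\mathcal R_{pq}$ be the set of functions $G(\xi)=\rho+\sum_i\rho_i/(k_i-\xi)$ whose real coefficients satisfy
\begin{equation}\label{signs}
\rho_i\ge0\ \ (i\le p),\qquad\rho_i=0\ \ (p<i<q),\qquad\rho_i\le0\ \ (i\ge q),
\end{equation}
and in addition $\rho_p>0>\rho_q$. On $(k_p,k_q)$ each term of $G$ is concave, $G''$ is bounded above by a negative constant, and $G\to-\infty$ at both ends. Let $\mathcal M(G)$ be the maximum of $G$ on this interval.

\begin{lemma}\label{L-aim}
Let $c$ be an entropy solution, $P\in\OO$, and $G\in\mathcal R_{pq}$ with $\mathcal M(G)<0$. Then there are $Q\in\Sigma$ with $z_Q\le z_P$ and indices $p\le p'<q'\le q$ such that
$$
G+\Delta_{PQ}\in\mathcal R_{p'q'},\qquad\mathcal M(G+\Delta_{PQ})<0 .
$$
\end{lemma}

\begin{proof}
{\bf 1.} We use induction on $q-p$. Fix $\lambda>0$ with $\mathcal M(G)+\lambda z_P<0$. Let $\mathcal K$ be the set of $Q\in\overline\OO$, with $z_Q\le z_P$ and $y_Q\le y_P$, for which the coefficients of $\Delta_{PQ}$ satisfy \eqref{signs} and
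$$
G+\Delta_{PQ}\le\mathcal M(G)+\lambda(z_P-z_Q)\qquad\text{on }(k_p,k_q).
$$
This set is compact and contains $P$. Choose $Q\in\mathcal K$ with the smallest $z_Q$. If $Q\in\Sigma$, we are done. Otherwise $Q\in\OO$, and we take one more step.

{\bf 2.} Let $G_Q=G+\Delta_{PQ}\in\mathcal R_{pq}$, and let $\xi_0\in(k_{j-1},k_j]$ be its maximum point. For some $\varsigma>0$,
$$
G_Q(\xi)\le\mathcal M(G_Q)-\varsigma(\xi-\xi_0)^2\qquad\text{on }(k_p,k_q).
$$
For small $\delta$ the point $\xi_1=\xi_0-\sqrt{\delta/\varsigma}$ lies in $I_j$, and $\xi_1-k_{j-1}$ is bounded below. Take $Q'$ and $\alpha_i$ from Lemma~\ref{L-step}.

Let $p'$ be the largest index in $[p,j-1]$ with $p'=p$ or $\alpha_{p'}>0$. Let $q'$ be the smallest index in $[j,q]$ with $q'=q$ or $\alpha_{q'}>0$. By \eqref{step}, the function $G_{Q'}=G_Q+\Delta_{QQ'}$ belongs to $\mathcal R_{p'q'}$. We estimate it at $\xi\in(k_{p'},k_{q'})$.

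If $\xi\le\xi_1$, each quotient $(\xi_1-\xi)/(k_i-\xi)$ with $\alpha_i>0$ is at most $1$. So $\Delta_{QQ'}(\xi)\le\delta\le\varsigma(\xi-\xi_0)^2$, and $G_{Q'}(\xi)\le\mathcal M(G_Q)$.

If $\xi>\xi_1$, only the poles on the left contribute positive terms, so $\Delta_{QQ'}(\xi)\le C\delta(\xi-\xi_1)$. Hence
$$
G_{Q'}(\xi)\le\mathcal M(G_Q)-\varsigma(\xi-\xi_0)^2+C\delta(\xi-\xi_0)+C\delta^{3/2}\le\mathcal M(G_Q)+C\delta^{3/2},
$$
with constants independent of $\delta$. For small $\delta$ we conclude that
$$
\mathcal M(G_{Q'})\le\mathcal M(G)+\lambda(z_P-z_{Q'})<0 .
$$

{\bf 3.} If $(p',q')=(p,q)$, then $Q'\in\mathcal K$, contrary to the choice of $Q$. For $q-p=1$ this is the only possibility, so $Q\in\Sigma$ in that case. If $q'-p'<q-p$, we apply the induction hypothesis to $Q'$ and $G_{Q'}$.
\end{proof}

\begin{theorem}\label{T-unique}
Problem \eqref{lim} has at most one entropy solution.
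\end{theorem}

\begin{proof}
Let $c$ and $\tilde c$ be entropy solutions. Their potentials agree on $\Sigma$. Suppose that $\varphi(P)\ne\tilde\varphi(P)$ for some $P\in\OO$, and put
$$
H(\xi)=\tilde\Phi_\xi(P)-\Phi_\xi(P)=\sum_i\frac{k_i\big(\tilde\varphi_i(P)-\varphi_i(P)\big)}{k_i-\xi}.
$$
Since $\sum_i\varphi_i=\sum_i\tilde\varphi_i$, this function has $m\ge2$ poles, and $H(0)=0$. Its numerator has degree at most $m-1$, so $H$ has at most $m-2$ positive zeros. There are $m-1$ intervals between consecutive poles, so one of them, say $(k_p,k_q)$, contains no zero. After exchanging $c$ and $\tilde c$ if necessary, $H<0$ on this interval. For small $\omega>0$ we then have
$$
H(\xi)\le G(\xi):=-\frac{\omega}{(\xi-k_p)(k_q-\xi)}\qquad\text{on }(k_p,k_q).
$$
Clearly $G\in\mathcal R_{pq}$ and $\mathcal M(G)<0$.

Apply Lemma~\ref{L-aim} to $c$, and let $Q\in\Sigma$ and $p',q'$ be as stated there. Since $\tilde\Phi_\xi(Q)=\Phi_\xi(Q)$,
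$$
\tilde\Delta_{PQ}=H+\Delta_{PQ}\le G+\Delta_{PQ}<0\qquad\text{on }(k_{p'},k_{q'}).
$$
The function $\tilde\Delta_{PQ}$ has no pole in this interval and tends to $-\infty$ at both ends. So it has a negative maximum there, which contradicts Lemma~\ref{L-nomax} for $\tilde c$. Hence $\varphi=\tilde\varphi$, and $c=\tilde c$ a.e.
\end{proof}

\section{Justification}\label{S6}

\begin{theorem}\label{T-main}
Assume \textbf{A1}--\textbf{A4}. Then problem \eqref{lim} has exactly one entropy solution $c$. If $(c_\eps,\theta_\eps)$ are any weak solutions of \eqref{prob}, then for every $T>0$
\begin{equation}\label{conv}
\iint_{\Pi_T}\Big(\av{|c_\eps-c|^2}+\avw{|\theta_\eps-\Theta(c)|^2}\Big)\,dx_1\,dt\longrightarrow0\qquad\text{as }\eps\to0 .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{L-ex}, Theorem~\ref{T-unique} and \eqref{flat}, it suffices to prove the following. Every sequence $\eps\to0$ has a subsequence along which $\bar c_\eps$ converges in $L^2(\Pi_T)$, for all $T$, to an entropy solution.

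{\bf 1.} \emph{Entropy production.} Let $\psi$ and $J$ be as in Lemma~\ref{L-alg}(i), and write $\mathcal P_\eps[\psi]=\mathcal P_\eps[\eta_\psi,\chi_\psi]$. That lemma gives
$$
|\nabla(\eta_\psi'(c_\eps))|\le C_J\|\psi\|_\infty|\nabla c_\eps|,\qquad|\eta_\psi'(c_\eps)-\chi_\psi'(\theta_\eps)|\le C_J\|\psi\|_\infty|\Theta(c_\eps)-\theta_\eps| .
$$
Therefore
\begin{equation}\label{Pbound}
|\mathcal P_\eps[\psi]|\le C_J\|\psi\|_\infty\,\mathcal D_\eps\qquad\text{a.e. in }\Pi .
\end{equation}
For continuous $\eta$ and $\chi$, assumptions \textbf{A1}, \textbf{A4} and estimate \eqref{flat} show that
\begin{equation}\label{replace}
\av{\eta(c_\eps)}-\eta(\bar c_\eps),\qquad\av{V_{\eps,1}\eta(c_\eps)}-\eta(\bar c_\eps),\qquad\avw{\chi(\theta_\eps)}-\chi(\Theta(\bar c_\eps))
\end{equation}
tend to zero in $L^2(\Pi_T)$. The diffusive flux in \eqref{ent} is $\mathcal O(\sqrt\nu)$ in $L^2(\Pi_T)$. In the variables $(z,y)$, identity \eqref{ent} therefore reads
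\begin{equation}\label{ent2}
\Div\int\psi(\xi)F_\xi^+(\bar c_\eps)\,d\xi=-b^{-1}\mathcal P_\eps[\psi]+\Div r_\eps,\qquad r_\eps\to0\ \text{ in }L^2_{\rm loc}.
\end{equation}
The same holds with $F^-_\xi$ in place of $F^+_\xi$, because $\mathcal P_\eps[\eta,\chi]=0$ for affine $\eta,\chi$ with equal gradients. By \eqref{diss}, \eqref{Pbound} and Murat's lemma \cite{Murat}, these divergences are precompact in $H^{-1}_{\rm loc}(\OO)$.

{\bf 2.} \emph{Compactness.} The argument is of the kind used in \cite{Tartar,JPP}. Pass to a subsequence for which $\bar c_\eps$ generates a Young measure, and denote by $\mathbb E$ the mean value with respect to it at a given point. Apply the div-curl lemma, taking for $\psi$ the indicator functions of intervals with rational endpoints, and then let the intervals shrink. We find that at a.e.\ point
\begin{equation}\label{tartar}
(\xi_2-\xi_1)\,\mathbb E\Big[\frac{A_1A_2}K\Big]=\mathbb E[A_1]\,\mathbb E\Big[\frac{\xi_2A_2}K\Big]-\mathbb E[A_2]\,\mathbb E\Big[\frac{\xi_1A_1}K\Big]
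\end{equation}
for all $\xi_1,\xi_2\in I$, where $A_l$ is either $A(\xi_l,\cdot)^+$ or $A(\xi_l,\cdot)^-$.

Let $[\underline w,\overline w]$ be the smallest interval that carries the distribution of $w_j\circ\Theta$, and suppose that $\underline w<\overline w$. For $\xi\in(\underline w,\overline w)$ both $\mathbb E[A(\xi,\cdot)^\pm]$ are positive, and we set
$$
s^\pm(\xi)=\mathbb E\big[\xi A(\xi,\cdot)^\pm/K\big]\big/\,\mathbb E\big[A(\xi,\cdot)^\pm\big].
$$
For $\xi_1<\xi_2$ in this interval the product $A(\xi_1,\cdot)^+A(\xi_2,\cdot)^-$ vanishes identically. So \eqref{tartar} gives $s^+(\xi_1)=s^-(\xi_2)$, and $s^+$ is constant. But \eqref{tartar} with two plus signs shows that $s^+$ is strictly increasing. Hence every $w_j$ is almost surely constant, and the Young measure is a Dirac mass. Thus $\bar c_\eps\to c$ in $L^2(\Pi_T)$ for every $T$.

{\bf 3.} \emph{The limit equation.} Take $\phi=\zeta(t,x_1)e_i$ in \eqref{weak}, where $e_i$ is the $i$-th unit vector. Using the wall equation, \eqref{replace} and \textbf{A3}, we obtain \eqref{lim-weak}. Passing to the limit in \eqref{free-eps} gives $\Div F_*(c)\le0$.

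{\bf 4.} \emph{Good points are dense.} Let $J\subset I$ be a compact interval of positive length. Divide it into $N$ equal intervals $J_1,\dots,J_N$. The function $\mathcal P_\eps[\psi]$ is linear in $\psi$, so \eqref{Pbound}, applied to all the functions $\sum_l\pm\mathbf 1_{J_l}$, gives
$$
\sum_l\big|\mathcal P_\eps[\mathbf 1_{J_l}]\big|\le C_J\,\mathcal D_\eps .
$$
By \eqref{diss}, $\iint_\Pi e^{-t}\mathcal D_\eps\le C$. Passing to the limit in \eqref{ent2}, we see that the distributions $\int_{J_l}\mm_\xi\,d\xi$ are measures. The sum over $l$ of their total variations, weighted with $e^{-t}$, is bounded independently of $N$.

So for each $N$ there is an index $l_N$ such that the mean value of $\mm_\xi$ over $J_{l_N}$ has weighted total variation at most $C_J$. Along a subsequence the intervals $J_{l_N}$ shrink to a point $\xi\in J$, and the mean values converge to $\mm_\xi$ as distributions. Hence this $\xi$ is good.

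By Theorem~\ref{T-select}, $c$ is an entropy solution.
\end{proof}

\section{Higher P\'eclet numbers, conclusions and discussion}\label{S7}

{\bf 1.} The condition $\eps^2/\nu\to0$ cannot be removed, even for plug flow, Fick's law and constant data.

\begin{proposition}\label{P-sharp}
Let $V_\eps=(1,0,0)$ and $\DD=\mathrm{Id}$. Let $c^0\ne c^{\rm in}$ be constant states, and let $\theta^0=\Theta(c^0)$. If $\nu\le C\eps^2$, then \eqref{conv} fails for every $T>0$, whatever the choice of $\tau$.
\end{proposition}

\begin{proof}
Suppose that \eqref{conv} holds. Take $\phi=\zeta(t,x_1)\,\vartheta(x'/\eps)\,e_i$ in \eqref{weak}, where $\vartheta\in C_c^\infty(\varpi)$ has mean value $1$. The wall term vanishes, and the axial diffusion term tends to zero by \eqref{diss}. The transversal diffusion term is
$$
-\nu\eps^{-2}\iint\zeta\,\av{c_{\eps,i}\,(\Delta\vartheta)(x'/\eps)}\,dx_1\,dt .
$$
It tends to zero as well, because $c_\eps\to c(t,x_1)$ and $\Delta\vartheta$ has mean value zero. So $c$ solves $\partial_tc+\partial_{x_1}c=0$ in $\Pi_T$ with the data $c^0$ and $c^{\rm in}$. That is, $c=c^{\rm in}$ for $x_1<t$ and $c=c^0$ for $x_1>t$. Equation \eqref{lim} then requires $\partial_t\Theta(c)=0$, which is false.
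\end{proof}

{\bf 2.} Problem \eqref{prob} is not identical to the scalar problem of \cite{MR}. There the velocity is a prescribed function of the concentration, whereas here the flow is incompressible and the nonlinearity of the limit comes from the wall. On the other hand, the proof of Theorem~\ref{T-main} uses nothing about $V_\eps$ beyond \textbf{A1}, and \textbf{A1} places no uniform bound on the transversal velocity. The theorem therefore applies also to flows that depend on $c_\eps$, provided they satisfy \textbf{A1}.

\smallskip

{\bf 3.} Three questions remain open. The first is a rate in \eqref{conv}; the proof of Theorem~\ref{T-select} is not quantitative. The second is the dilute Langmuir model, in which the concentrations are not bounded a priori and the free energy might concentrate. The third is the extension to thin networks. Theorem~\ref{T-main} needs only the weak limit of the inflow, so the missing information there is how a node distributes the components among its outlets.

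\smallskip

{\bf 4.} For isotropic diffusion of intensity $\nu=\eps^\beta$ and $\tau\to0$, the results can be summarized as follows.
\begin{itemize}
\item If $0<\beta<2$, the hyperbolic model \eqref{lim} is valid for all times and any number of components. Its solution does not depend on the diffusion matrix, the rate constants, the shape of the cross-section or the velocity profile.
\item If $\beta\ge2$, the model is not valid in general.
\end{itemize}

\end{document}
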